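# Spanning circuits in regular matroids without decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach, Lokshtanov and Saurabh proved that one can decide in time $2^{O(k^2\log k)}n^{O(1)}$ whether an $n$-element regular matroid has a circuit that contains a given set $T$ and has weight at most $w(T)+k$. Their proof uses Seymour's decomposition theorem and recursive understanding. We give a short proof that uses neither. It consists of a parity argument, a linear hash family, and iterative compression with a totally unimodular linear program. The algorithm is deterministic and runs in time $2^{k^2+O(k)}n^{O(1)}$.

## 1. Introduction

An instance of **Minimum Spanning Circuit** consists of:

- a matroid on an $n$-element set $E$, given by a matrix over $\mathbb F_2$;
- positive integer weights $w$ on $E$;
- a set $T\subseteq E$ of *terminals*, and an integer $\ell$.

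The question is whether some circuit $C\supseteq T$ has $w(C)\le \ell$. In graphic matroids this asks for a short cycle through given edges. In cographic matroids it asks for a small minimal cut containing given edges.

### Previous results

On binary matroids the problem is W[1]-hard with parameter $\ell$, even for $|T|=1$ (see [6]). On regular matroids, Gavenčiak, Král' and Oum [6] proved it fixed-parameter tractable in $\ell$ when $|T|\le 2$. The best bound known to me is the main result of Fomin, Golovach, Lokshtanov and Saurabh [5] (Theorem 4 of the July 2016 version).

**Theorem 1 ([5]).** *On regular matroids, Minimum Spanning Circuit is solvable in time $2^{O(k^2\log k)}n^{O(1)}$, where $k=\ell-w(T)$.*

The proof occupies Sections 3–5 of [5]. It starts from the Dinitz–Kortsarz refinement of Seymour's decomposition theorem. Graphic pieces are handled by colour coding and dynamic programming. Cographic pieces are handled by recursive understanding, Odd Cycle Transversal and random separation. An extended problem is then carried across 1-, 2- and 3-sums by case analysis.

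I know of no other proof. Chandrasekaran, Chekuri and Zhu [3] recently gave a randomized algorithm that lists near-shortest circuits of a regular matroid without computing the decomposition. Its analysis still uses the decomposition. It also does not give Theorem 1, since a circuit through $T$ can be much longer than a shortest circuit.

### What is new

We give a direct proof that treats all regular matroids at once. It yields a stronger statement.

**Theorem 2.** *Suppose we are given a binary representation of a regular matroid on $E$, a set $T\subseteq E$, weights $w\colon E\to\mathbb Z$ written in binary, and an integer $k\ge0$. Let $L$ be the input length. In deterministic time $2^{k^2+O(k)}L^{O(1)}$ one can find a circuit of minimum weight among the circuits $C$ with*
$$T\subseteq C\qquad\text{and}\qquad |C\setminus T|=k,$$
*or decide that there is none.*

**Proof of Theorem 1 from Theorem 2.** Let $k=\ell-w(T)$, and answer no if $k<0$. We must decide whether some circuit $C\supseteq T$ has $w(C\setminus T)\le k$. For this question we may cap all weights at $k+1$. The weights are positive, so such a circuit has at most $k$ non-terminals. Apply Theorem 2 with each of the parameters $0,1,\dots,k$. The total time is $2^{k^2+O(k)}n^{O(1)}$. ∎

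The paper [5] also has two results for the different parameter $|T|$: an algorithm for the problem with no weight bound, and a hardness theorem. We do not treat those here.

### Idea and credits

The difficult requirement is that $C$ be a *minimal* dependent set. We remove this requirement by deleting elements. Guess a linear map that sends the $k$ non-terminals of $C$ to the $k$ unit vectors, and delete every non-terminal that is not sent to a unit vector. By parity, every smallest zero-sum set containing $T$ is now a circuit (Lemma 3). A short list of maps contains a correct guess (Lemma 4). A smallest zero-sum set can be found by linear programming and iterative compression (Lemma 5).

Several ideas are borrowed. The first step is a linear form of colour coding [2]. Projecting a matroid to low rank and guessing the images of a solution appears in [4]. The aim of turning a minimal solution into a minimum one is that of flow-augmentation [8]. Lemma 4 uses standard finite-field hashing in the style of [1]. Lemma 5 extends the iterative compression [9] algorithm for Edge Bipartization [7] to regular matroids. No result of these papers is used as a black box.

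## 2. Preliminaries

We use three textbook facts about totally unimodular (TU) matrices.

**(F1)** (Tutte, Camion; see [11, §9.2].) From a binary representation of a regular matroid, one can compute in polynomial time a TU matrix whose reduction modulo 2 represents the matroid.

**(F2)** (Ghouila-Houri; see [10, Theorem 19.3].) The columns in any set of columns of a TU matrix can be multiplied by $\pm1$ so that their sum has all entries in $\{0,\pm1\}$.

**(F3)** (Hoffman–Kruskal, Khachiyan; see [10, Chapters 16 and 19].) Consider a linear program with a TU matrix, an integral right-hand side, and finite integral bounds on the variables. In polynomial time one can find an integral optimal solution or decide that the program is infeasible.

None of these facts depends on Seymour's theorem. In particular, (F1) does not test regularity. Its short algorithm is recalled in Section 5.

Fix a TU matrix $A$ as in (F1), with $r$ rows. Let $a_e\in\mathbb F_2^r$ be column $e$ reduced modulo 2. A *cycle* is a set $Z\subseteq E$ with $\sum_{e\in Z}a_e=0$. Cycles are closed under symmetric difference $\triangle$. A set is independent if it contains no nonempty cycle, and the circuits are the minimal nonempty cycles.

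We write $u_1,\dots,u_k$ for the unit vectors of $\mathbb F_2^k$, and $X-t$ for $X\setminus\{t\}$.

To minimize first the number of non-terminals and then the weight, let $W=1+\sum_{e\in E}|w(e)|$. Define nonnegative *costs* by $c(e)=0$ for $e\in T$ and $c(e)=W+w(e)$ for $e\notin T$. Then
$$c(X)=W\,|X\setminus T|+w(X\setminus T).\tag{1}$$
The weights of any two subsets of $E$ differ by less than $W$, so
$$c(X)\le c(Y)\quad\Longrightarrow\quad |X\setminus T|\le|Y\setminus T|.\tag{2}$$

## 3. Three lemmas

### Forcing a cycle to be a circuit

Let $k\ge1$, and let $t\in T$ be such that $T-t$ is independent. Call a linear map $\varphi\colon\mathbb F_2^r\to\mathbb F_2^k$ *admissible* if
$$\varphi(a_t)=u_1+\dots+u_k\qquad\text{and}\qquad \varphi(a_e)=0\ \text{ for all }e\in T-t .$$
A non-terminal $e$ has *colour $i$* if $\varphi(a_e)=u_i$. Let $E_\varphi$ consist of $T$ and all non-terminals that have a colour.

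**Lemma 3.** *Let $\varphi$ be admissible, and let $Z$ be a cycle with $T\subseteq Z\subseteq E_\varphi$ and $|Z\setminus T|\le k$. Then $Z$ is a circuit and $|Z\setminus T|=k$.*

**Proof.** Applying $\varphi$ to $\sum_{e\in Z}a_e=0$ gives
$$\sum_{e\in Z\setminus T}\varphi(a_e)=u_1+\dots+u_k .$$
So each of the $k$ colours occurs an odd number of times in $Z\setminus T$. Since $|Z\setminus T|\le k$, each colour occurs exactly once, and $|Z\setminus T|=k$.

Let $D\subseteq Z-t$ be a cycle. Applying $\varphi$ to its sum shows that the distinct unit vectors $\varphi(a_e)$, $e\in D\setminus T$, add up to zero. Hence $D\subseteq T-t$, and so $D=\emptyset$.

If $Z$ properly contained a nonempty cycle $Z'$, then $Z'$ and $Z\setminus Z'$ would both be nonempty cycles. One of them would avoid $t$, which we have just ruled out. So $Z$ is a circuit. ∎

### A short list of linear maps

**Lemma 4.** *For $r,k\ge1$, one can list in time $2^{k^2+O(k)}r^{O(1)}$ a family $\mathcal H$ of linear maps $\mathbb F_2^r\to\mathbb F_2^k$ with the following property. For any linearly independent $v_1,\dots,v_k\in\mathbb F_2^r$, some $h\in\mathcal H$ satisfies $h(v_i)=u_i$ for all $i$.*

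A uniformly random linear map works with probability $2^{-k^2}$, so this lemma serves only to make the algorithm deterministic.

**Proof.** Let $s=k+\lceil\log_2 r\rceil$. Construct the field $K$ of order $2^s$ by brute force, in time $2^{O(s)}$. Fix a surjective $\mathbb F_2$-linear map $\pi\colon K\to\mathbb F_2^k$. Read each $v\in\mathbb F_2^r$ as a polynomial of degree less than $r$. Let $\mathcal H$ consist of the linear maps
$$v\longmapsto Q\,\pi\big(\beta\cdot v(\alpha)\big),\qquad \alpha,\beta\in K,\quad Q\in\mathbb F_2^{k\times k}.$$
There are at most $2^{k^2+2s}$ of them, which gives the time bound.

Let $V$ be the set of the $2^k-1$ nonzero vectors in the span of $v_1,\dots,v_k$. As polynomials, they have fewer than $2^kr\le|K|$ roots in total. Choose $\alpha\in K$ that is a root of none of them.

For each $v\in V$, multiplication by $v(\alpha)$ permutes $K$. Hence $\pi(\beta\cdot v(\alpha))=0$ for exactly a $2^{-k}$ fraction of all $\beta\in K$. Since $|V|<2^k$, some $\beta$ satisfies $\pi(\beta\cdot v(\alpha))\neq0$ for all $v\in V$.

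For this $\beta$, the vectors $\pi(\beta\cdot v_i(\alpha))$ form a basis of $\mathbb F_2^k$. Some $Q$ maps this basis to $u_1,\dots,u_k$. ∎

### Finding a cheapest cycle

This is the only lemma that uses regularity.

**Lemma 5.** *Let $T\subseteq E'\subseteq E$. In time $3^kL^{O(1)}$ one can either find a cycle $Z$ of minimum cost subject to $T\subseteq Z\subseteq E'$, or correctly report that no cycle $Z$ with $T\subseteq Z\subseteq E'$ has at most $k$ non-terminals.*

**Proof.** Deleting columns preserves total unimodularity, so we may assume $E'=E$.

*Flows.* A *flow* is a vector $x\in\{0,\pm1\}^E$ with $Ax=0$ over the integers. Its cost is $c(\operatorname{supp}x)$. The support of a flow is a cycle, by reduction modulo 2. Conversely, every cycle is the support of a flow. Indeed, if we sign its columns by (F2), the entries of their sum are even and lie in $\{0,\pm1\}$, so they are zero.

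Given $S\subseteq E$ and $\sigma\in\{0,\pm1\}^S$, we can find in polynomial time a cheapest flow extending $\sigma$, or decide that none exists. To do so, apply (F3) to
$$\min\ \sum_{e\in E}c(e)(p_e+q_e)\qquad\text{subject to}\qquad Ap-Aq=0,\quad 0\le p,q\le1,$$
with $p_e=\max(\sigma_e,0)$ and $q_e=\max(-\sigma_e,0)$ fixed for $e\in S$. The matrix $[A\mid -A]$ is TU. The positive and negative parts of a flow extending $\sigma$ form a feasible point whose value is the cost of that flow. Conversely, an integral feasible point gives a flow $p-q$ that extends $\sigma$ and costs at most the value of the point.

*Adding terminals one at a time.* Write $T=\{t_1,\dots,t_m\}$ and $T_i=\{t_1,\dots,t_i\}$. Starting from $Z_0=\emptyset$, we compute a cheapest cycle $Z_i$ containing $T_i$ for $i=1,\dots,m$, and output $Z_m$. The costs stay fixed throughout, so all elements of $T$ have cost zero in every step.

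Suppose $Z=Z_{i-1}$ is known. If $|Z\setminus T|>k$, then by (2) every cycle containing $T_{i-1}$ has more than $k$ non-terminals, and we stop with the negative report. Otherwise let
$$S=T_i\cup(Z\setminus T).$$
At most $3^{k+1}$ vectors $\sigma\in\{0,\pm1\}^S$ vanish on $T_{i-1}$. For each of them, compute a cheapest flow $x$ extending $\sigma$, if there is one, and call the cycle $Z\triangle\operatorname{supp}x$ a *candidate*. Let $Z_i$ be a cheapest candidate containing $T_i$. If there is none, stop with the negative report.

To justify this step, let $Y$ be any cycle containing $T_i$. We show that some candidate contains $T_i$ and costs at most $c(Y)$.

Choose a flow $y$ with support $Z\triangle Y$. It vanishes on $T_{i-1}$, so we tried $\sigma=y|_S$. We obtained a flow $x$ that agrees with $y$ on $S$ and costs no more than $y$. The candidate $X=Z\triangle\operatorname{supp}x$ satisfies $X\cap S=Y\cap S$, so it contains $T_i$. Moreover,
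$$
\begin{aligned}
c(X)&=c(Z)+c(\operatorname{supp}x)-2c(Z\cap\operatorname{supp}x),\\
c(Y)&=c(Z)+c(\operatorname{supp}y)-2c(Z\cap\operatorname{supp}y).
\end{aligned}
$$
The last terms are equal, because every element of $Z$ with nonzero cost lies in $S$. Hence $c(X)\le c(Y)$.

In total we solve at most $3^{k+1}|T|$ linear programs. ∎

## 4. Proof of Theorem 2

Call a circuit $C$ *feasible* if $T\subseteq C$ and $|C\setminus T|=k$.

If $k=0$, test whether $T$ is a circuit. If $k\ge1$ and $T=\emptyset$, solve the instance with terminal set $\{e\}$ and parameter $k-1$ for each $e\in E$, and keep the lightest answer.

So assume $k\ge1$ and $T\neq\emptyset$, and fix $t\in T$. For any feasible $C$, the set $C-t$ is independent. We may therefore assume that $T-t$ is independent and $k\le r$, since otherwise no circuit is feasible.

**Algorithm.**

1. Compute a linear map $P\colon\mathbb F_2^r\to\mathbb F_2^r$ whose kernel is the span of $\{a_e:e\in T-t\}$.
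2. For each $h$ in the family $\mathcal H$ of Lemma 4 such that $\varphi=h\circ P$ is admissible, apply Lemma 5 with $E'=E_\varphi$. If it returns a cycle with at most $k$ non-terminals, record that cycle.
3. Output a recorded cycle of minimum weight. If nothing was recorded, report that no circuit is feasible.

The running time is $2^{k^2+O(k)}L^{O(1)}$, by Lemmas 4 and 5.

**Correctness.** By Lemma 3, every recorded cycle is a feasible circuit. It remains to show that, for each feasible circuit $C$, we record a cycle of weight at most $w(C)$.

Write $C\setminus T=\{f_1,\dots,f_k\}$. Since $C-t$ is independent, the vectors $Pa_{f_1},\dots,Pa_{f_k}$ are linearly independent. By Lemma 4, there is $h\in\mathcal H$ such that $\varphi=h\circ P$ satisfies $\varphi(a_{f_i})=u_i$ for all $i$.

This map vanishes on the columns of $T-t$. Applying it to $\sum_{e\in C}a_e=0$ gives $\varphi(a_t)=u_1+\dots+u_k$. Thus $\varphi$ is admissible and $C\subseteq E_\varphi$.

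For this $\varphi$, the existence of $C$ rules out the negative report in Lemma 5. So we obtain a cycle $Z$ with $T\subseteq Z\subseteq E_\varphi$ and $c(Z)\le c(C)$. By (2), $|Z\setminus T|\le k$, so $Z$ is recorded. By Lemma 3, $|Z\setminus T|=k=|C\setminus T|$. Now (1) gives $w(Z)\le w(C)$. ∎

## 5. Remarks

**The algorithm behind (F1).** Row-reduce the binary representation to the form $[I\mid B]$. By Tutte's characterization of regular matroids, the nonzero entries of $B$ can be signed so that the matrix becomes TU. View these entries as the edges of a bipartite graph $G$ on the rows and columns.

Give the sign $+$ to the edges of a maximal forest of $G$. This loses nothing, since rows and columns may be negated. Then repeatedly take an unsigned edge whose ends are closest in the subgraph of signed edges. Together with a shortest signed path between its ends, it forms a chordless cycle of $G$. The corresponding square submatrix has determinant $0$ for one choice of the new sign and $\pm2$ for the other, so the sign is forced.

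**The cut theorem of [5].** The most technical ingredient of the original proof, Theorem 3 of [5], is now a corollary. It concerns a connected graph with a set $T$ of edges and disjoint vertex sets $R_1,R_2$. One seeks a minimal cut $C\supseteq T$ with $w(C\setminus T)\le k$ that has $R_1$ on one side and $R_2$ on the other.

If some $R_i$ is empty, guess a vertex on its side and add it to $R_i$. Then add a new terminal edge for every pair in $R_1\times R_2$. The minimal cuts of the new graph that contain all terminals are exactly the minimal cuts of the old graph that contain $T$ and separate $R_1$ from $R_2$, with the new edges added. So it suffices to apply Theorem 2 to the cographic matroid of the new graph, with parameters $0,\dots,k$.
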